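\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Trees with real-rooted independence polynomial]{Short proofs for trees with real-rooted independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bencs proved that every stable-path tree of a claw-free graph has a real-rooted independence polynomial. He deduced the same for centipedes, caterpillars and Fibonacci trees, the last case being a conjecture of Galvin and Hilyard. His proof depends on the theorem of Chudnovsky and Seymour on claw-free graphs.

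We prove these results from the vertex deletion formula alone. Each of the three families takes a few lines and needs no auxiliary graph. The general theorem comes from a half-page induction on the argument of the independence polynomial, which proves the Chudnovsky--Seymour theorem on the way.
\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, let $i_k(G)$ count the independent sets with $k$ vertices, and let
\[
 I(G)=I(G,x)=\sum_{k\ge0}i_k(G)x^k
\]
be the independence polynomial. Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} asked whether its coefficients are unimodal when $G$ is a tree. By Newton's inequalities they are log-concave, and so unimodal, whenever $I(G)$ is real-rooted. This has led to a search for trees with that property.

Bencs \cite{B} found a large class of them. A graph $G$, a vertex $u$ and a rule $\sigma$ for ordering neighbours determine a \emph{stable-path tree} $T^\sigma_{G,u}$ (Definition~\ref{def:tree}). A graph is \emph{claw-free} if it has no induced $K_{1,3}$.

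\begin{Th}[{\cite[Corollary 3.1]{B}}]\label{th:main}
If $G$ is claw-free, then $I(T^\sigma_{G,u})$ is real-rooted for all $u$ and $\sigma$. If $G$ is also connected, then $I(G)$ divides $I(T^\sigma_{G,u})$.
\end{Th}

His main applications concern three families. The \emph{centipede} $W_n$ and the \emph{caterpillar} $H_n$ arise from an $n$-vertex path by attaching one leaf, respectively two leaves, to every vertex. The \emph{Fibonacci trees} \cite{Wag} are rooted trees: $F_0=K_1$, $F_1=K_2$, and for $n\ge2$ the root of $F_n$ has two branches, $F_{n-1}$ and $F_{n-2}$.

\begin{Th}[{\cite[Propositions 3.3--3.5]{B}}]\label{th:families}
The polynomials $I(W_n)$, $I(H_n)$ and $I(F_n)$ are real-rooted for every $n$.
\end{Th}

The case of $W_n$ is originally due to Zhu \cite{Z}, and that of $H_n$ to Wang and Zhu \cite{WZ}. The case of $F_n$ was conjectured by Galvin and Hilyard \cite{GH}. We give short, self-contained proofs of both theorems.

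\subsection{Methods and motivations}
In \cite{B}, each of the three families is recognized as a family of stable-path trees of claw-free graphs. The polynomial of such a tree is factored into polynomials of induced subgraphs. The location of the zeros then comes entirely from the theorem of Chudnovsky and Seymour \cite{CS}, which says that $I(G)$ is real-rooted for claw-free $G$.

That theorem was first proved through the theory of compatible polynomials and common interlacings. Later proofs use Mehler formulae (Lass \cite{L}), same-phase stability (Leake and Ryder \cite{LR}), or two-variable Christoffel--Darboux identities obtained by switching pairs of independent sets (Bencs \cite{BCD}). The shortest complete route to the two theorems that we know of is \cite{B} combined with \cite{BCD}.

We replace this machinery by one fact: the sum of two nonzero complex numbers whose arguments differ by less than $\pi$ is nonzero, and its argument lies between theirs. For Theorem~\ref{th:families} this is applied directly to the tree recursion, so stable paths, the factorization and claw-free graphs all drop out. For Theorem~\ref{th:main} it gives, by a single induction, the inequality
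\[
 0\le \arg I(G-v)-\arg I(G-N[v])\le 2\arg x
\]
for claw-free $G$, which says that the two terms of the deletion formula cannot cancel.

Several ingredients are borrowed. The tree and its ratio identity go back to Scott and Sokal \cite{SS} and Weitz \cite{W}, and Section~\ref{sec:tree} is a condensed form of Bencs's treatment. The way we use claw-freeness, comparing $G-N[u]$ with $G-N[v]$ along an edge $uv$, comes from \cite{CS}, and our inequality takes the place of their compatibility statements. Confining ratios of partition functions to a half-plane or a sector is a standard method; see Heilmann and Lieb \cite{HL}, Barvinok \cite{Bar}, Peters and Regts \cite{PR}, and Bencs and Csikv\'ari \cite{BC}. The closest use of it that we know is by Jerrum and Patel \cite{JP}, who treat claw-free graphs with a simplicial clique in every component. Our contribution is the two inductions of Section~\ref{sec:real}.

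\subsection{Notation}
We write $N(v)$ for the set of neighbours of $v$, put $N[v]=N(v)\cup\{v\}$, and write $G-S$ for $G$ with the vertices of $S$ deleted. The empty set counts as a clique, and the graph with no vertices has $I=1$. The \emph{branches} of a rooted tree are the components left by deleting the root, each rooted at its neighbour of the old root. ``Between'' always includes the endpoints, which may come in either order.

\subsection{Organization}
Section~\ref{sec:tree} treats stable-path trees. Theorem~\ref{th:main} is proved in Section~\ref{sec:claw} and Theorem~\ref{th:families} in Section~\ref{sec:fam}. The latter needs only formula \eqref{eq:tree} and can be read first.

\section{Tree of stable paths}\label{sec:tree}

The polynomial $I$ is multiplicative over components, and sorting independent sets by whether they contain $u$ gives the deletion formula
\begin{equation}\label{eq:del}
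 I(G)=I(G-u)+xI(G-N[u]).
\end{equation}
Define the rational function $R(G,u)=I(G)/I(G-u)$. For a tree $T$ with root $r$ and branches $T_1,\dots,T_d$, write $R(T)=R(T,r)$. Then
\begin{equation}\label{eq:tree}
 R(T)=1+\frac{x}{R(T_1)\cdots R(T_d)},\qquad I(T)=R(T)\,I(T_1)\cdots I(T_d).
\end{equation}

\begin{Def}\label{def:tree}
Let $u\in V(G)$. A \emph{deep decision} $\sigma$ assigns to every path starting at $u$ a linear order on the neighbours of its last vertex. A path $(v_0,\dots,v_k)$ with $v_0=u$ is \emph{$\sigma$-stable} if, whenever $j>i+1$ and $v_j$ is adjacent to $v_i$, the vertex $v_{i+1}$ precedes $v_j$ in the order assigned to $(v_0,\dots,v_i)$. The tree $T^\sigma_{G,u}$ has the $\sigma$-stable paths as vertices and the path $(u)$ as root. The parent of a longer path is obtained by dropping its last vertex.
\end{Def}

This is the general definition of \cite{B}, where the orders are encoded by real numbers. It includes the case in which all the orders come from one ordering of $V(G)$. The tree depends only on the component of $u$.

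List the neighbours of $u$ as $u_1,\dots,u_d$ in the order assigned to $(u)$, and put
\[
 G_i=G-\{u,u_1,\dots,u_{i-1}\}.
\]
A path $(u,u_i,\dots)$ satisfies the stability condition at $u$ exactly when its part after $u$ lies in $G_i$. The remaining conditions say that this part is stable for the decision that $G_i$ inherits from $\sigma$. So the $i$th branch $T_i$ of $T^\sigma_{G,u}$ is a stable-path tree of $G_i$ from $u_i$.

\begin{Pro}[\cite{B}]\label{pro:factor}
Let $G$ be any graph and $T=T^\sigma_{G,u}$. Then $R(T)=R(G,u)$. If $G$ is connected, then $I(T)=I(G)\,Q$, where $Q$ is a product of independence polynomials of induced subgraphs of $G$.
\end{Pro}

\begin{proof}
We use induction on $|V(G)|$, with empty products equal to $1$. Since $G_i-u_i=G_{i+1}$, the product
\[
 \prod_{i=1}^dR(T_i)=\prod_{i=1}^dR(G_i,u_i)
\]
telescopes to $I(G-u)/I(G-N[u])$. Hence $R(T)=R(G,u)$ by \eqref{eq:del} and \eqref{eq:tree}.

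Let $C_i$ be the component of $u_i$ in $G_i$. By induction $I(T_i)=I(C_i)\,Q_i$ with $Q_i$ of the stated form, so \eqref{eq:tree} gives
\[
 I(T)=\frac{I(G)}{I(G-u)}\prod_{i=1}^dI(C_i)\,Q_i.
\]
If $G$ is connected, each component of $G-u$ contains some $u_i$, and it equals $C_i$ for the least such $i$. Thus the denominator cancels against some of the factors $I(C_i)$.
\end{proof}

\section{Real-rootedness}\label{sec:real}

\subsection{Claw-free graphs and their stable-path trees}\label{sec:claw}
Fix $\rho>0$ and let $x=\rho e^{\mathrm{i}\theta}$ run over the arc $0\le\theta<\pi$. Call $G$ \emph{zero-free} if $I(G,x)\ne0$ on this arc. In that case let $\varphi(G)$ be the argument of $I(G,x)$, chosen as a continuous real function of $\theta$ that vanishes at $\theta=0$. When $G-v$ and $G-N[v]$ are zero-free, put
\[
 \delta(G,v)=\varphi(G-v)-\varphi(G-N[v]).
\]
All statements about these functions are meant for every $\theta\in[0,\pi)$.

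\begin{Lemma}\label{lem:between}
If $\delta(G,v)$ is defined and lies in $[0,2\theta]$, then $G$ is zero-free and $\varphi(G)$ lies between $\varphi(G-v)$ and $\theta+\varphi(G-N[v])$.
\end{Lemma}

\begin{proof}
By \eqref{eq:del} we have $I(G)=I(G-v)(1+z)$, where $z=xI(G-N[v])/I(G-v)$ is nonzero and has argument $\theta-\delta(G,v)\in[-\theta,\theta]\subset(-\pi,\pi)$. So $1+z\notin(-\infty,0]$. Its principal argument $\Arg(1+z)$ is therefore continuous in $\theta$, and lies between $0$ and $\theta-\delta(G,v)$. It vanishes at $\theta=0$, so $\varphi(G)=\varphi(G-v)+\Arg(1+z)$.
\end{proof}

\begin{Th}\label{th:arg}
Every claw-free graph $G$ is zero-free. For each vertex $v$ we have $\delta(G,v)\in[0,2\theta]$, and $\delta(G,v)\in[0,\theta]$ if $N(v)$ is a clique.
\end{Th}

\begin{proof}
We use induction on $|V(G)|$, the graph with no vertices being trivial. All proper induced subgraphs of $G$ are claw-free and so satisfy the theorem. By Lemma~\ref{lem:between} it suffices to prove the bounds on $\delta(G,v)$.

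If $v$ is isolated, then $\delta(G,v)=0$. Otherwise take a neighbour $u$ of $v$, and put $D=G-(N[u]\cup N[v])$ and
\[
 a=\varphi(G-N[u])-\varphi(D),\qquad b=\varphi(G-N[v])-\varphi(D).
\]
Then $a=\delta(G',v)$ for the smaller graph $G'=G-(N[u]\setminus\{v\})$. The neighbourhood of $v$ in $G'$ is $N(v)\setminus N[u]$. This is a clique, since two nonadjacent vertices in it would form, with $u$, the leaves of a claw centred at $v$. Hence $a\in[0,\theta]$, and by symmetry $b\in[0,\theta]$.

Lemma~\ref{lem:between}, applied to the vertex $u$ of $G-v$, places $\varphi(G-v)$ between $\varphi(G-v-u)$ and $\theta+\varphi(G-N[u])$. Subtracting $\varphi(G-N[v])$, we find that
\[
 \delta(G,v)\quad\text{lies between}\quad \delta(G-u,v)\quad\text{and}\quad\theta+a-b.
\]
Both endpoints are in $[0,2\theta]$. If $N(v)$ is a clique, then $N[v]\subseteq N[u]$, so $a=0$, and $N(v)\setminus\{u\}$ is a clique as well. In that case both endpoints are in $[0,\theta]$.
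\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\rho$ was arbitrary and non-real zeros come in conjugate pairs, Theorem~\ref{th:arg} shows that every claw-free graph has a real-rooted independence polynomial. We may replace $G$ by the component of $u$. Proposition~\ref{pro:factor} then writes $I(T^\sigma_{G,u})$ as a product of such polynomials, one of which is $I(G)$.
\end{proof}

\subsection{Fibonacci trees, centipedes and caterpillars}\label{sec:fam}
For these trees not even continuity is needed. Fix a non-real number $x$, and consider the cone
\[
 \Gamma=\{s+tx:\ s,t\ge0,\ s+t>0\}.
\]
It contains $1$ and $x$ but not $0$. It is closed under addition, and also under $z\mapsto x/z$, because
\[
 \frac{x}{s+tx}=\frac{t|x|^2+sx}{|s+tx|^2}.
\]

\begin{proof}[Proof of Theorem~\ref{th:families}]
We show that the three polynomials do not vanish at $x$. In each recursion below, the denominators lie in $\Gamma$ by the induction hypothesis, so evaluation at $x$ is legitimate.

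\emph{Fibonacci trees.} Put $R_n=R(F_n)$ and $R_{-1}=R_{-2}=1$. For $n\ge0$, formula \eqref{eq:tree} gives
\[
 R_n=1+\frac{x}{R_{n-1}R_{n-2}},\qquad\text{hence}\qquad R_nR_{n-1}=R_{n-1}+\frac{x}{R_{n-2}}.
\]
By induction, $R_n$ and $R_nR_{n-1}$ both lie in $\Gamma$. So $I(F_n)=R_n\,I(F_{n-1})\,I(F_{n-2})\ne0$, again by induction, where $I(F_{-1})=I(F_{-2})=1$.

\emph{Centipedes.} Root $W_n$ at an end of the defining path. Put $R_n=R(W_n)$, $R_0=1$ and $S_n=(1+x)R_n$. A leaf has $R=1+x$, so for $n\ge1$ formula \eqref{eq:tree} gives
\[
 R_n=1+\frac{x}{S_{n-1}},\qquad S_n=1+x+\frac{x}{R_{n-1}}.
\]
Thus $R_n,S_n\in\Gamma$, and $I(W_n)=S_n\,I(W_{n-1})\ne0$, where $I(W_0)=1$.

\emph{Caterpillars.} With the same notation for $H_n$ we have $R_n=1+x/((1+x)S_{n-1})$, that is,
\[
 S_n=1+x+\frac{x}{S_{n-1}}.
\]
Thus $S_n\in\Gamma$, and $I(H_n)=(1+x)\,S_n\,I(H_{n-1})\ne0$, where $I(H_0)=1$.
\end{proof}

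\section{Final remarks}

Connectedness cannot be dropped from the divisibility statement of Theorem~\ref{th:main}: if $G$ consists of two isolated vertices, then $T^\sigma_{G,u}=K_1$. The hypothesis appears in \cite[Proposition 2.7]{B} and is implicit in the corollary drawn from it.

The proof of Proposition~\ref{pro:factor} also gives Bencs's description of the cofactor $Q$. Let $J$ be the set of indices $i$ for which $u_i$ is the first neighbour of $u$ in its component of $G-u$. Then $Q=\prod_{i\in J}Q_i\prod_{i\notin J}I(T_i)$. The depth-first search from $u$ that follows $\sigma$ enters the components of $G-u$ precisely at the vertices $u_i$ with $i\in J$. So by induction $Q=I(T-\overline F)$, where $\overline F$ is the set of paths from $u$ in the search tree.

Finally, Section~\ref{sec:claw} uses only the argument of the variable, never its modulus. It remains valid when each vertex $v$ carries the weight $w_vx$ with $w_v>0$. This gives Engstr\"om's weighted form of the Chudnovsky--Seymour theorem (see \cite{LR}) with no further work.

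\end{document}
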